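\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\lk}{\operatorname{lk}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{A short construction of Lagrangian slice disks with a common exterior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Breen showed that arbitrarily many smoothly distinct Lagrangian slice disks can share a Weinstein exterior. We give a short proof that uses neither hyperbolic geometry nor a computer. For every $N$ we construct $N+1$ decomposable disks, each with a single saddle. One handle cancellation identifies their exteriors, and the Vassiliev invariant of order three distinguishes their boundaries.
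\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A slice disk $D\subset B^4$ need not be determined by its exterior $X_D$, the complement of an open tubular neighborhood of $D$. Hitt and Sumners \cite{HS81} asked how many different disks can have the same exterior. Abe and Tange \cite{AT22} found infinitely many ribbon disks with a common exterior, and Meier and Zupan \cite{MZ23} later found such families with a fixed boundary knot.

The examples of Abe and Tange come from raising the framing of one $2$-handle while lowering that of another. The framing of a Weinstein handle cannot be raised at will, so the symplectic version of the problem requires its own treatment. This version was posed and solved by Breen \cite{Bre26}. Our purpose is to give a simpler solution.

\subsection{Main results}
Let $D\subset(B^4,\omega_{\mathrm{st}})$ be a Lagrangian disk with Legendrian boundary. It is \emph{regular} \cite{EGL20} if it becomes the co-core of a $2$-handle after a Weinstein homotopy of the standard structure. In that case $X_D$ is a Weinstein domain. It is \emph{decomposable} \cite{EHK16} if it is assembled from births of max-tb unknots, Legendrian isotopies, and the saddles given by ambient Legendrian surgery. Following Breen, let $\zeta_\omega(D)$ count the regular Lagrangian slice disks whose exteriors are Weinstein deformation equivalent to $X_D$, up to Hamiltonian isotopies that may move the boundary.

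\begin{question}[{\cite[Question 1.2]{Bre26}}]\label{q:main}
Does $\zeta_\omega$ take arbitrarily large values?
\end{question}

Breen's answer \cite[Theorem 1.3]{Bre26} is a family of $2N$ decomposable disks with equivalent exteriors, of which $N$ have pairwise non-isotopic boundaries once $N$ is large enough. We prove this with a different family, in which all the members are distinguished and $N$ is arbitrary.

\begin{theorem}\label{thm:main}
There are Lagrangian slice disks $D_{a,b}\subset(B^4,\omega_{\mathrm{st}})$, indexed by integers $a,b\geq0$, with the following properties.
\begin{enumerate}
\item Each $D_{a,b}$ is regular and decomposable. Up to Weinstein deformation equivalence, its exterior depends only on $a+b$.\label{part:construction}
\item For every $N\geq1$, the boundaries of $D_{0,N},D_{1,N-1},\dots,D_{N,0}$ are pairwise smoothly non-isotopic. Hence so are the disks.\label{part:obstruction}
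\end{enumerate}
In particular, $\zeta_\omega(D_{0,N})\geq N+1$ for every $N\geq 1$.
\end{theorem}

The disk $D_{a,b}$ lies in a presentation of $B^4$ with two $2$-handles, whose attaching circles have been stabilized $a$ and $b$ times. In the exterior these two circles merge into one, which only records $a+b$. The order three invariant of $\partial D_{a,b}$, on the other hand, is an affine function of $(a,b)$ with different slopes in the two variables.

The boundary of $X_D$ is contact-$(+1)$ surgery on $\partial D$ \cite{CET21}, so we also recover \cite[Corollary 1.4]{Bre26}.

\begin{corollary}
Arbitrarily many smoothly distinct Legendrian knots in $(S^3,\xi_{\mathrm{st}})$ can have the same Stein fillable contact-$(+1)$ surgery.
\end{corollary}

\begin{remark}[Comparison with \cite{Bre26}]
Trading framing between two handles is the idea of Abe and Tange, and smoothly it is a form of Osoinach's annulus twist \cite{Oso06}. Carrying out the trade with Legendrian stabilizations is the idea of Breen. He transfers a double stabilization by a twelve-frame sequence of front moves. He then identifies his knots through further diagram calculations, and separates them using a computer verification of hyperbolicity and the asymptotics of volume under Dehn filling.

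Here the transfer is a single cancellation (Lemma~\ref{lem:transfer}), which applies to Breen's handle diagrams as well. It is closely related to Lazarev's description of co-cores after a handleslide \cite[Proposition 3.5]{Laz19}. Our knots never have to be drawn, because we only use the order in which one arc passes over the $1$-handles. Section~\ref{sec:obstruction} is specific to our family and makes no claim about the particular knots of \cite{Bre26}.
\end{remark}

\begin{remark}[Asymmetry]
The $n$th and $(-n)$th knots of Abe and Tange are isotopic \cite[\S3]{AT22}, so no invariant that is affine in $n$ can separate their family. It was classified by Takioka \cite{Tak19} using the HOMFLYPT polynomial. Our obstruction is short because we give the two $2$-handles unequal roles.
\end{remark}

\subsection{Open questions}
Breen also asks whether $\zeta_\omega$ can be infinite \cite[\S1.2]{Bre26}. Our argument redistributes a finite supply of stabilizations, so it does not settle this.

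\subsection*{Organization}
Section~\ref{sec:construction} defines the disks and proves part \eqref{part:construction} of Theorem~\ref{thm:main}. Section~\ref{sec:obstruction} proves part \eqref{part:obstruction}.

\section{Construction}\label{sec:construction}

We pass freely between a Weinstein domain and its completion. Weinstein homotopic domains have symplectomorphic completions \cite[Chapter 11]{CE12}, and we transport Lagrangian disks accordingly. Three standard facts will be used.

\begin{itemize}
\item[(F1)] \emph{Exteriors} \cite[\S1.1 and Theorem 3.6]{CET21}. In a Weinstein handle diagram, let $U$ be a max-tb unknot in the boundary of the $0$-handle, disjoint from the attaching regions. The standard Lagrangian disk $D$ that it bounds in the $0$-handle is regular. A diagram for the exterior of $D$ is obtained by trading $U$ for a $1$-handle, over which the strands encircled by $U$ now pass.

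\item[(F2)] \emph{Cancellation} \cite{DG09}, \cite[\S2]{CM19}. Suppose that an attaching circle $\Lambda$ passes over a $1$-handle exactly once. Any other strand can be slid off this $1$-handle by a connected sum, performed at the handle, with a Reeb push-off of $\Lambda$. When no other strands remain, $\Lambda$ and the $1$-handle can be erased. These moves are Weinstein homotopies.

\item[(F3)] \emph{Unknots.} A Lagrangian slice disk in $B^4$ with smoothly unknotted boundary is Hamiltonian isotopic to the standard disk. Indeed, its boundary has $\mathrm{tb}=-1$ \cite{Cha10} and is therefore the standard Legendrian unknot \cite{EF09}. The filling of this unknot is unique up to compactly supported Hamiltonian isotopy \cite{EP96}.
\end{itemize}

\begin{lemma}\label{lem:transfer}
Let $U$ and $D$ be as in \textup{(F1)}. Suppose that $U$ encircles exactly two strands, which belong to different attaching circles $\Lambda_1$ and $\Lambda_2$. Orient these circles so that they pass through $U$ in opposite directions. Then stabilizing $\Lambda_1$ and stabilizing $\Lambda_2$, with the same sign and away from $U$, produce Weinstein deformation equivalent exteriors of $D$.
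\end{lemma}

\begin{proof}
In the exterior, $\Lambda_1$ and $\Lambda_2$ each pass once over the $1$-handle that replaces $U$. Cancel this handle against $\Lambda_1$ using (F2). In place of $\Lambda_1\cup\Lambda_2$ there remains a single attaching circle $\Lambda$. Away from $U$ it consists of $\Lambda_2$ and a push-off of $\Lambda_1$, and it can be oriented compatibly with both. A zigzag added to either $\Lambda_i$ therefore reappears as a zigzag of the same sign on $\Lambda$. Up to Legendrian isotopy, a stabilization of $\Lambda$ does not depend on where it is performed.
\end{proof}

We now define the disks. Let $W=W_1\natural W_2$, where each $W_i$ is the standard Weinstein $S^1\times B^3$, and let $S_i\subset\partial W$ be the belt sphere of the $1$-handle of $W_i$. In the $i$th summand choose a Legendrian knot $\Lambda_i$ that passes once over the $1$-handle. Let $M_i$ be a small max-tb meridian of $\Lambda_i$, away from $S_i$, and let $C_i\subset W_i$ be its standard Lagrangian disk.

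Join a cusp of $M_1$ to a cusp of $M_2$ by an embedded Legendrian arc $\gamma$. We require that its interior avoid the knots $\Lambda_i$ and the small meridian disks spanning the $M_i$, and that
\begin{equation}\label{eq:pattern}
\text{$\gamma$ crosses $S_2$ once, and then crosses $S_1$ twice in the same direction,}
\end{equation}
with no other intersections with these spheres. Any front that goes over the $1$-handles in this order will do. Ambient Legendrian surgery along $\gamma$ turns $M_1\cup M_2$ into a knot $U$. Adding the corresponding saddle to $C_1\cup C_2$ gives a Lagrangian disk $D\subset W$ with boundary $U$.

The two meridian disks and the surgery band form a disk in $\partial W$ that spans $U$ and meets each $\Lambda_i$ once. Orient $\Lambda_1$ and $\Lambda_2$ so that these intersections have opposite signs. Given $a,b\geq0$, stabilize $\Lambda_1$ positively $a$ times and $\Lambda_2$ positively $b$ times, away from this disk and the belt spheres. Attach Weinstein $2$-handles $h_1,h_2$ along the resulting knots. By (F2), each $W_i\cup h_i$ is a standard $4$-ball, and hence so is
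\[
V_{a,b}=(W_1\cup h_1)\natural(W_2\cup h_2).
\]
Let $D_{a,b}$ be the disk $D$, regarded as a disk in $V_{a,b}$.

Removing a neighborhood of $\Lambda_i$ from $S_i$ leaves a disk bounded by a meridian of $\Lambda_i$. Extend it by an annulus, running alongside $\Lambda_i$ and missing the band, to a disk $\Delta_i$ bounded by $M_i$. The disks $\Delta_1$ and $\Delta_2$ are disjoint. They avoid the attaching circles, so they survive in $\partial V_{a,b}=S^3$.

\begin{proof}[Proof of \eqref{part:construction} of Theorem~\ref{thm:main}]
The boundary of $C_i$ spans $\Delta_i$, so by (F3) the disk $C_i$ is standard in the ball $W_i\cup h_i$. Thus $C_1\cup C_2\subset V_{a,b}$ is the filling of the max-tb unlink by two births. The saddle along $\gamma$ is supported away from the $2$-handles, so it can be placed in a collar of $\partial V_{a,b}$. Hence $D_{a,b}$ is decomposable.

Next, shrink $\gamma$ by a contact isotopy of $\partial W$, dragging the attaching circles along. This carries $D$ into the $0$-handle of $W$. There $U$ is unknotted, so $D$ is the standard disk by (F3), and $D_{a,b}$ is regular by (F1). Since $U$ encircles one strand of each attaching circle, Lemma~\ref{lem:transfer} shows that $D_{a+1,b}$ and $D_{a,b+1}$ have Weinstein deformation equivalent exteriors.
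\end{proof}

\section{Obstruction}\label{sec:obstruction}

Let $K_{a,b}$ be the smooth knot $\partial D_{a,b}$. The curve $U\subset\partial W$ does not depend on $a$ or $b$, and smoothly the stabilizations only lower the surgery framings of $\Lambda_1$ and $\Lambda_2$ by $a$ and $b$. Lowering the framing of $\Lambda_i$ by one is a Rolfsen twist along the punctured sphere $S_i$. Together with \eqref{eq:pattern}, this gives the following description, which is all that we will use.
\begin{itemize}
\item The knot $K_{0,0}$ is a band sum of the unlink $M_1\cup M_2=\partial\Delta_1\cup\partial\Delta_2$. Starting from $M_1$, the band passes through $\Delta_2$ once and then through $\Delta_1$ twice in the same direction.
\item The knot $K_{a,b}$ is obtained by putting $a$ full twists in the four strands that pass through $\Delta_1$, and $b$ full twists in the two strands that pass through $\Delta_2$.
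\end{itemize}
The twists at each disk have a fixed handedness, which we will not need to determine.

Let $a_2$ be the coefficient of $z^2$ in the Conway polynomial, and let
\[
v_3=-\tfrac1{36}V'''(1)-\tfrac1{12}V''(1),
\]
where $V$ is the Jones polynomial. Both invariants vanish on the unknot and are independent of orientation. Suppose that knots $J_+$ and $J_-$ differ at one crossing, which is positive in $J_+$, and that its oriented smoothing is the link $A\cup B$. Then
\begin{align}
a_2(J_+)-a_2(J_-)&=\lk(A,B),\label{eq:a2}\\
v_3(J_+)-v_3(J_-)&=\tfrac12\bigl(a_2(J_+)+a_2(J_-)+\lk(A,B)^2\bigr)-a_2(A)-a_2(B).\label{eq:v3}
\end{align}
See \cite[Proposition 7.2]{Les09} and \cite[\S2]{IW19}, where $v_3=-2w_3$.

\begin{lemma}\label{lem:v3}
There are signs $\ve_1,\ve_2,\ve_3\in\{\pm1\}$ such that, for all $a,b\geq0$,
\[
v_3(K_{a,b})=v_3(K_{0,0})+(16\ve_1+2\ve_2)\,a+4\ve_3\,b.
\]
\end{lemma}

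\begin{proof}
Orient $K=K_{a,b}$. Shrink $\Delta_2$ to a small disk, and place the $b$ twists in the band just after its passage through $\Delta_2$. Follow the core of the band from this passage to its end on $M_2$, and close it up by an arc in $\Delta_2$. This gives a knot $\ell$ that passes through $\Delta_1$ twice in the same direction. All of the twisting takes place along $\ell$.

Pull the band out of $\Delta_2$ by passing its two edges across $M_2$, one at a time. The result is an unknot $O$, since $\Delta_2$ can now be retracted along the band. The edges are oppositely oriented, so the two crossings have opposite signs. Change the positive one first, and call the intermediate knot $J$. Then $(K,J)$ and $(O,J)$ are both pairs of the form $(J_+,J_-)$.

Let $A_1\cup B_1$ and $A_2\cup B_2$ be the corresponding smoothings. Outside a small ball around $\Delta_2$ they look as follows.
\begin{itemize}
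\item $A_i$ follows $\ell$ along the edge of the band involved in the $i$th crossing.
\item $B_i$ follows $\ell$ along the other edge. It also contains $M_1$ and both edges of the initial part of the band.
\end{itemize}
Inside the ball $A_i$ is an unknotted arc, so $A_1$ and $A_2$ are both isotopic to $\ell$. They run along $\ell$ in opposite directions. The knots $B_1$ and $B_2$ also run along $\ell$ in opposite directions, but they run along $M_1$ in the same direction.

Put $\lambda_i=\lk(A_i,B_i)$. Apply \eqref{eq:a2} and \eqref{eq:v3} to both pairs and subtract. The terms involving $J$ and the $A_i$ cancel, leaving
\begin{align}
a_2(K)&=\lambda_1-\lambda_2,\label{eq:a2K}\\
v_3(K)&=\tfrac12(\lambda_1-\lambda_2)(\lambda_1+\lambda_2+1)-\bigl(a_2(B_1)-a_2(B_2)\bigr).\label{eq:v3K}
\end{align}
We evaluate \eqref{eq:v3K} in three steps. Every sign $\pm$ below is independent of $a$ and $b$.

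\smallskip
\emph{Step 1: for $K_{0,0}$ we have $\lambda_1-\lambda_2=\pm4$.}
Pull the band out of $\Delta_1$ by passing it across $M_1$ at both passages. This replaces $\lambda_i$ by $\lambda_i-\lk(A_i,M_1)$. It also unknots $K$, since $\Delta_1$ can now be retracted along the band. By \eqref{eq:a2K}, applied to this unknot, the two new linking numbers agree. Therefore
\[
\lambda_1-\lambda_2=\lk(A_1,M_1)-\lk(A_2,M_1)=\pm4,
\]
because $\lk(A_1,M_1)=-\lk(A_2,M_1)=\pm2$.

\smallskip
\emph{Step 2: the twisting adds the same quantity $\pm4a\pm b$ to $\lambda_1$ and $\lambda_2$.}
If two knots pass algebraically $p$ and $q$ times through a disk, a full twist along the disk changes their linking number by $pq$ times the sign of the twist. For $A_i$ and $B_i$, and for either value of $i$, we have $pq=-4$ at the twists in $\Delta_1$ and $pq=-1$ at the twists in the band.

\smallskip
\emph{Step 3: the twisting adds $\pm2a$ to $a_2(B_1)-a_2(B_2)$.}
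Only one strand of $B_i$ goes through the $b$ twists, so $B_i$ does not depend on $b$. Reorient $B_1$ and $B_2$ so that both follow a fixed direction of $\ell$. They now run along $M_1$ in opposite directions.

Each $B_i$ goes through the $a$ twists in two parallel strands. Increasing $a$ by one is therefore a crossing change, with the same sign for $i=1,2$. Smoothing this crossing cuts $\ell$ into two loops $\ell'$ and $\ell''$, where $\ell'$ is the part between the two passages through $\Delta_1$. The loop $\ell'$ passes through $\Delta_1$ once, so $\lk(\ell',M_1)=\pm1$.

One component of the smoothed $B_i$ is $\ell'$. In the complement of $\ell'$, the other component is homologous to $\ell''+M_1$ for one value of $i$, and to $\ell''-M_1$ for the other. The two linking numbers thus differ by $2\lk(\ell',M_1)=\pm2$. By \eqref{eq:a2}, increasing $a$ by one adds $\pm2$ to $a_2(B_1)-a_2(B_2)$.

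\smallskip
By Steps 1 and 2, we have $\lambda_1-\lambda_2=\pm4$ for all $a$ and $b$, and the twisting adds $\pm16a\pm4b$ to the first term of \eqref{eq:v3K}. Step 3 accounts for the remaining term.
\end{proof}

\begin{proof}[Proof of \eqref{part:obstruction} of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:v3},
\[
v_3(K_{n,N-n})=v_3(K_{0,N})+(16\ve_1+2\ve_2-4\ve_3)\,n,\qquad 0\leq n\leq N.
\]
The coefficient of $n$ has absolute value at least $10$. Hence these $N+1$ knots are pairwise non-isotopic. An isotopy of slice disks restricts to an isotopy of their boundaries, so the disks $D_{n,N-n}$ are pairwise non-isotopic too.
\end{proof}

\end{document}
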